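\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\title{Natural boundaries of sums of Euler products}
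\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the theorem of Estermann and Kurokawa from Frobenian Euler
products to their finite sums: natural boundaries never cancel. More
generally, such products and their derivatives satisfy no unexpected
algebraic relation over the germs of meromorphic functions at any point
of the imaginary axis. As applications we determine the maximal domain
of meromorphy of the Dirichlet series counting abelian extensions of a
number field, and we solve Linnik's continuation problem for individual
ideal classes. All results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Euler products and their natural boundaries}
In 1928 Estermann \cite{Es} discovered a dichotomy. For
$h\in 1+T\Z[T]$ the product $\prod_p h(p^{-s})$ is meromorphic on $\C$
if all roots of $h$ lie on the unit circle, and otherwise it is
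meromorphic in $\Re s>0$ and in no larger domain. Dahlquist \cite{Da}
treated analytic $h$. Kurokawa \cite{Ku} and Moroz \cite{Mo} allowed $h$
to vary with the Frobenius class of $p$. An exposition of these results
can be found in \cite{Al2}.

We work in the following setting. Let $E/\Q$ be a finite Galois
extension with group $\Gamma$. Let $(h_\gamma)_{\gamma\in\Gamma}$ be
rational functions with $h_\gamma(0)=1$ whose Taylor coefficients, as
functions of $\gamma$, are virtual characters. A \emph{Frobenian Euler
product} is a Dirichlet series
$$F(s)=\prod_p h_p(p^{-s}),\qquad h_p\in\C(T),\quad h_p(0)=1,$$
such that $h_p=h_{\Frob_p}$ for all but finitely many $p$, for some $E$
and $(h_\gamma)$. These products form a group. We call $F$
\emph{unitary} if no $h_\gamma$ has a zero or a pole in $|T|<1$. Every
Frobenian Euler product is meromorphic in $\Re s>0$, and the unitary ones
are meromorphic on $\C$; we recall the argument in
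Section~\ref{sec:prelim}. For polynomial $h_\gamma$, the theorem of
Kurokawa and Moroz says that all the others have a natural boundary at
$\Re s=0$. By this we always mean that there is no meromorphic
continuation across any point of that line.

\subsection{Sums of Euler products}
Many arithmetic counting functions are not multiplicative, because a
class group, a unit group or a congruence imposes a global condition.
Their Dirichlet series are then finite sums of Frobenian Euler products.
Such a sum still continues to $\Re s>0$, but the classical proofs of the
natural boundary break down. They produce zeros or poles accumulating at
the imaginary axis. Zeros of one summand say nothing about the sum, and
poles, which typically come from zeros of $L$-functions, may be shared by
many summands.

To show that a sum has a natural boundary is to prove a linear
independence statement over the field $\mathcal M(U)$ of meromorphic
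functions on a disc $U$ centred on the imaginary axis. We regard
$\mathcal M(U)$ as a subfield of the meromorphic functions on
$U\cap\{\Re s>0\}$. Our main result gives algebraic and even differential
independence.

\begin{theorem}\label{thm1}
Let $F_1,\dots,F_n$ be Frobenian Euler products such that
$F_1^{a_1}\cdots F_n^{a_n}$ is not unitary for any non-zero
$(a_1,\dots,a_n)\in\Z^n$. Let $U$ be any open disc centred on the
imaginary axis. Then the functions $F_i^{(k)}$, $1\le i\le n$, $k\ge0$,
are algebraically independent over $\mathcal M(U)$.
\end{theorem}

The hypothesis is clearly necessary. As a consequence, Estermann's
dichotomy holds for sums in the strongest possible form.

\begin{theorem}\label{thm2}
Let $F_1,\dots,F_n$ be Frobenian Euler products, any two of which have
different Euler factors at infinitely many primes. Let $A_1,\dots,A_n$ be
non-zero Dirichlet polynomials and put $D=A_1F_1+\dots+A_nF_n$.

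If all $F_i$ are unitary, then $D$ is meromorphic on $\C$. Otherwise $D$
is meromorphic in $\Re s>0$ and has a natural boundary at $\Re s=0$. In
the latter case it satisfies no non-trivial algebraic differential
equation over $\mathcal M(U)$, for any $U$ as above.
\end{theorem}

\begin{rem}\label{rem1}\
\begin{enumerate}
\item Any finite linear combination of Frobenian Euler products can be
brought into this shape. One collects the terms that agree at almost all
primes and multiplies by a Dirichlet polynomial to clear denominators.
\item Independence theorems for Dirichlet series have a long history;
see Ostrowski \cite{Os} and Kaczorowski, Molteni and Perelli \cite{KMP}.
They apply equally to $\zeta(s)$ and so cannot detect a natural boundary.
In Theorem~\ref{thm1} the coefficients need only exist near one point.
\end{enumerate}
\end{rem}

We describe the proof of Theorem~\ref{thm1}. In a bounded part of
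$\Re s\ge\delta$ the Euler factors of a non-unitary product have
exponentially many zeros or poles in terms of $1/\delta$, whereas the
$L$-functions in its continuation contribute only polynomially many
points. Comparisons of this kind establish the natural boundary of a
single product; see \cite{Ku,Mo} and \cite[\S\,2.4]{BV}. For us the
comparison shows that, under strong magnification, a high derivative of
$\log F$ is a combination of sums $\sum_p(z-z_p)^{-N}$, where the $z_p$
are the rescaled primes in a short interval.

The main point is that these sums cannot satisfy a differential equation,
even approximately. For equally spaced $z_p$ they would. But a relation
that holds to exponential accuracy confines $R$ points to a set of
measure $\exp(-cR^2)$, while the upper bound sieve shows that $R$ primes
can favour a set by a factor of at most $\exp(O(R\log R))$. A further
difficulty is that primes from different Frobenius classes are not known
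to occur in the same short intervals. We get around it by an induction in
which Jensen's formula controls the zeros of all differential
polynomials. No information on the location of zeros of $L$-functions is
used beyond the Chebotarev density theorem.

\subsection{Abelian extensions of number fields}
Let $k$ be a number field and $G$ a finite abelian group. For a
continuous surjection $\varphi:\Gal(\bar k/k)\to G$ let $\inv(\varphi)$
be the norm of the discriminant, of the conductor, or of the product of
the ramified primes of the corresponding extension. We consider
$$D_{k,G}(s)=\sum_\varphi \inv(\varphi)^{-s},$$
where we may impose conditions on $\varphi$ at finitely many places,
provided that some $\varphi$ satisfies them.

Wright \cite{Wr} expressed the discriminant series as a finite sum of
Euler products and deduced the asymptotic count of $G$-extensions. See
Wood \cite{Wo} for the conductor, and Frei, Loughran and Newton
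\cite{FLN} for a power saving. Alberts \cite{Al1} continued the series
meromorphically to $\Re s>0$. If $k=\Q$ and $|G|$ is an odd prime, then
$D_{k,G}$ is essentially a single Euler product, and Kurokawa's theorem
shows that this half-plane is maximal. To our knowledge the general case
has been open.

\begin{theorem}\label{thm3}
For every number field $k$ and every finite abelian group $G$ with
$|G|\ge3$, the function $D_{k,G}$ has a natural boundary at $\Re s=0$. It
satisfies no non-trivial algebraic differential equation over any of the
fields $\mathcal M(U)$.
\end{theorem}

For $|G|=2$ the series is meromorphic on $\C$.

\subsection{Linnik's problem for ideal classes}
Linnik asked whether the scalar product, that is, the coefficientwise
product, of Hecke $L$-series of several number fields continues to $\C$.
This was answered by Kurokawa and Moroz \cite{Ku,Mo}. The underlying
Diophantine problem, to count common values of norm forms, involves
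individual ideal classes rather than characters, and the relevant series
then has no Euler product in general.

\begin{theorem}\label{thm4}
Let $r\ge2$, let $K_1,\dots,K_r$ be number fields of degrees
$d_1\ge\dots\ge d_r\ge2$, and assume $(r,d_1)\ne(2,2)$. Let $a_i(n)$ be
the number of integral ideals of norm $n$ in a fixed ideal class of
$K_i$. Then $\sum_n a_1(n)\cdots a_r(n)n^{-s}$ is meromorphic in
$\Re s>0$ and, unless it vanishes identically, has a natural boundary at
$\Re s=0$.
\end{theorem}

For instance, let $r_Q(n)$ be the representation numbers of a positive
definite binary quadratic form of fundamental discriminant. Then
$\sum_n r_Q(n)^rn^{-s}$ has this natural boundary for every $r\ge3$.

\section{Proof of Theorem \ref{thm1}}

\subsection{Preliminaries}\label{sec:prelim}
We begin with the standard factorisation into Artin $L$-functions.
Suppose that $\log h_\gamma(T)=\sum_m\psi_m(\gamma)T^m/m$ with class
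functions $\psi_m\ll\beta^m$, where $\beta\ge1$. M\"obius inversion gives
\begin{equation}\label{witt}
\log h_\gamma(T)=\sum_{n,m\ge1}\frac{\phi_n(\gamma^m)}{m}T^{nm},\qquad
\phi_n(\gamma)=\frac1n\sum_{d\mid n}\mu(d)\psi_{n/d}(\gamma^d).
\end{equation}
Let $0<\delta<1/2$ and $Q=e^{C_0/\delta}$, where $C_0\ge4\log(2\beta)$ is
large. Writing $L^{Q}$ for an $L$-function without its factors at
$p\le Q$, we obtain
\begin{equation}\label{fact}
\sum_{p>Q}\log h_{\Frob_p}(p^{-s})=\sum_{n\ge1}\log L^{Q}(ns,\phi_n).
\end{equation}
For $\Re s\ge\delta/2$, $p>Q$ and $n>8/\delta$ we have
$|p^{-ns}|\le p^{-2}(2\beta)^{-n}$. So the terms $n>8/\delta$ contribute
a holomorphic function with derivative $O(1)$ in this half-plane.

If the Taylor coefficients of $h_\gamma$ are virtual characters, then so
are the $\phi_n$. This follows by induction on $n$, because
$\det(1-\rho(\gamma)T)^{\pm1}$ has such coefficients for every
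representation $\rho$. Hence a Frobenian Euler product is meromorphic in
$\Re s>0$. If it is unitary, we can take $\beta=1$. Then $\phi_n\to0$, so
$\phi_n=0$ for large $n$, and the product is meromorphic on $\C$.

For a conjugacy class $\cc\subseteq\Gamma$ let $\mathcal P_\cc$ be the set
of unramified primes with Frobenius class $\cc$. For $\alpha\in\C^\times$
put
$$\Lambda_{\alpha,\cc}(s)=\frac{d}{ds}\sum_{p\in\mathcal P_\cc}
\log(1-\alpha p^{-s})=\sum_{p\in\mathcal P_\cc}\frac{\log p}{p^s/\alpha-1}.$$
We call the points $\omega/\log p$ with $e^\omega=\alpha$ and
$p\in\mathcal P_\cc$ its \emph{local poles}. They lie in $\Re s>0$ exactly
if $|\alpha|>1$, and then they are pairwise distinct.

\begin{lemma}\label{lem:pf}
The function $\Lambda_{\alpha,\cc}$ is meromorphic in $\Re s>0$. Given
$A\ge1$, there is a constant $C$ such that for $0<\delta<1/2$,
$\Re s\ge\delta/2$ and $|s|\le A$ we have
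$$\Lambda_{\alpha,\cc}(s)=\sum_{\xi\in\mathcal Z}\frac1{s-\xi}
+\sum_{\xi\in\Xi}\frac{a_\xi}{s-\xi}+O(e^{C/\delta}).$$
Here $\mathcal Z$ is the set of the $O(e^{C/\delta})$ local poles with
$\Re\xi\ge\delta/4$ and $|\xi|\le2A$, the set $\Xi$ has $O(\delta^{-3})$
elements, $a_\xi\ll e^{C/\delta}$, and the error term is holomorphic.
\end{lemma}

\begin{proof}
Apply \eqref{fact} with $\psi_m=-\alpha^m\mathbf 1_\cc$ and
$\beta=\max(1,|\alpha|)$, and differentiate. The primes $p\le Q$ give the
sum over $\mathcal Z$, with an error $O(\log^2p+\delta^{-1}\log p)$ for
each $p$. For $n\le8/\delta$ we expand $\phi_n$ into irreducible
characters $\chi$, with coefficients $O(\beta^n)$, and restore the
factors at $p\le Q$ at a total cost of $e^{O(1/\delta)}$. By Brauer's
theorem $L(w,\chi)$ is a quotient of entire functions of order one. So it
has $O(n^2)$ zeros and poles $\rho$ in $|\rho|\le2An$, and Hadamard's
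factorisation gives
$$\frac{L'}{L}(w,\chi)=\sum_{|\rho|\le2An}\frac{\ord_\rho L}{w-\rho}+O(n^2),
\qquad |w|\le An.$$
We take for $\Xi$ the set of the points $\rho/n$.
\end{proof}

\subsection{Reduction to a single modulus}
Fix a disc $\DD=\{|s-s_0|<r_0\}$ whose closure lies in $U$, where
$s_0=r_0+it_0$ and $t_0\ne0$. It touches the imaginary axis at $it_0$. For
$r=r_0-\delta$ let $\DD_r=\{|s-s_0|<r\}$. We write $m(r,f)$ and $T(r,f)$
for the Nevanlinna proximity and characteristic functions with respect to
these discs \cite[Ch.~1]{Ha}.

Lemma~\ref{lem:pf}, Cauchy's estimates and the concavity of the logarithm
give
\begin{equation}\label{prox}
m(r,\Lambda_{\alpha,\cc}^{(k)})\ll_k\delta^{-1},\qquad
T(r,\Lambda_{\alpha,\cc}^{(k)})\ll_k\delta^{-3}\max(1,|\alpha|)^{1/\delta}.
\end{equation}
For the first bound we use that the mean of $|s-\xi|^{-1/2}$ over
$\partial\DD_r$ is bounded uniformly in $\xi$.

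For $\beta>1$ let $\mathcal K_\beta$ be the field of meromorphic functions
$f$ on $\DD$ with $T(r,f)\ll\beta_0^{1/\delta}$ for some
$1<\beta_0<\beta$. By \eqref{prox} it contains all derivatives of
$\Lambda_{\alpha,\cc}$ for $|\alpha|<\beta$. It also contains
$\mathcal M(U)$.

\begin{prop}\label{prop:main}
Let $\beta>1$, and let $\mathcal J$ be a finite set of pairs
$j=(\alpha_j,\cc_j)$ with $|\alpha_j|=\beta$. For all sufficiently large
$N$, the functions
$$y_j=\frac{(-1)^{N-1}}{(N-1)!}\Lambda_{\alpha_j,\cc_j}^{(N-1)},
\qquad j\in\mathcal J,$$
together with all their derivatives, are algebraically independent over
$\mathcal K_\beta$.
\end{prop}

This implies Theorem~\ref{thm1}. Indeed, choose one field $E$ for all the
$F_i$. Then $F_i'/F_i$ differs from a finite sum
$\sum m_i(\alpha,\cc)\Lambda_{\alpha,\cc}$ by a function meromorphic on
$\C$, where $m_i(\alpha,\cc)$ is the order at $1/\alpha$ of the Euler
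factor attached to $\cc$. By hypothesis the $n$ vectors
$(m_i(\alpha,\cc))_{|\alpha|>1}$ are linearly independent.

Apply the proposition, with one $N$, to each modulus $|\alpha|>1$ that
occurs, in increasing order. All the resulting $y_j^{(k)}$ are
algebraically independent over the field generated by $\mathcal M(U)$ and
the derivatives of the $\Lambda_{\alpha,\cc}$ with $|\alpha|\le1$. Hence
the $(F_i'/F_i)^{(k)}$ with $k\ge N-1$ are algebraically independent over
$\mathcal M(U)$. The $F_i^{(k)}$ with $k\le L$ therefore generate a field
of transcendence degree at least $n(L-N)$ over $\mathcal M(U)$. A
non-trivial relation and its derivatives would bound this degree by
$(n-1)L+O(1)$, which is absurd for large $L$.

The rest of this section proves Proposition~\ref{prop:main}. We write
$\mathcal K=\mathcal K_\beta$ and $\mathcal P_j=\mathcal P_{\cc_j}$, and
$\mathcal R$ for the ring of functions generated by $\mathcal K$ and the
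$y_j^{(k)}$. From now on, local poles are those of the $y_j$.

\subsection{Magnifying the local poles}\label{sec:windows}
Let $Y$ tend to infinity through the multiples of $2\pi/|t_0|$, and put
$$P=e^Y,\qquad\delta=\frac{\log\beta}{Y},\qquad r=r_0-\delta,\qquad
g(s)=\log^+\frac{r}{|s-s_0|}.$$
A zero or pole at $s_0$ is omitted from all sums involving $g$. This
changes Jensen's formula only by $O(1)$.

Let $\Omega$ be the set of all logarithms of the $\alpha_j$. For
$\omega\in\Omega$ and real $v>-Y$ put
$$u=u(\omega,v)=\frac{\omega+it_0Y}{Y+v}=it_0+\frac{\omega-it_0v}{Y+v}.$$
The local poles of $y_j$ are the points $u(\omega,\log p-Y)$ with
$e^\omega=\alpha_j$ and $p\in\mathcal P_j$. For $s=\sigma+it$ we have
$r^2-|s-s_0|^2=(\sigma-\delta)(2r_0-\sigma-\delta)-(t-t_0)^2$. It follows
that
\begin{equation}\label{glimit}
Y^2g(u(\omega,v))\longrightarrow g_\infty(\omega,v):=
\frac{\max\big(0,\,-2r_0v\log\beta-(\Im\omega-t_0v)^2\big)}{2r_0^2}
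\end{equation}
locally uniformly. Moreover, if $v\ge-Y/2$ and $u\in\DD_r$, then $v<0$,
$|\Im\omega-t_0v|\ll|v|^{1/2}$ and $g(u)\ll|v|Y^{-2}$. By Chebyshev's
bound there are $O(P/Y)$ local poles in $\DD_r$, and for $v_0\ge0$
\begin{equation}\label{tail}
\sum_{\text{local poles with }v\le-v_0}g(u(\omega,v))
\ll e^{-v_0/2}\frac{P}{Y^3}+P^{1/2}Y.
\end{equation}

Let $f\in\mathcal R$ be given as a polynomial in the $y_j^{(k)}$. Its
divisor of poles in $\DD_r$ is at most a bounded multiple of the local
poles of those $y_j$ that occur, plus a divisor $\mathcal S$ of degree
$O(P^{1-\kappa})$ for some $\kappa>0$. The \emph{stray divisor}
$\mathcal S$ comes from the poles of the coefficients and from the sets
$\Xi$. If $f\ne0$, let $\mathcal D_f$ be the effective divisor of all
zeros and poles of $f$ in $\DD_r$. By \eqref{prox} and \eqref{tail},
\begin{equation}\label{nev}
m(r,f)=o(P/Y^3),\qquad T(r,f)\ll P/Y^3,\qquad \deg\mathcal D_f\ll P/Y.
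\end{equation}
The last bound follows from the first main theorem at the next value of
$Y$, which increases $r$ by $\asymp Y^{-2}$. In the same way
$\deg\mathcal D_f\ll P^{1-\kappa}$ for $f\in\mathcal K^\times$.

A \emph{segment} is a pair $(\omega,V)$, where $\omega\in\Omega$ and $V$
is a compact interval with distinct rational endpoints on which
$g_\infty(\omega,\cdot)>0$. Every $\omega$ with $\Im\omega/t_0<0$ belongs
to a segment. Given a segment, we choose $v\in V$ uniformly at random and
write $\PP$ and $\EE$ for probability and expectation. Implied constants
may depend on the segment. The point $u$ has distance $\gg Y^{-2}$ from
$\partial\DD_r$, and also from the rays that carry the local poles with
$\omega'\neq\omega$.

Let $R\le\log Y$ be a positive integer, to be chosen in
Section~\ref{sec:sieve}. We put $X=e^{Y+v}$ and introduce a coordinate
$z=z(s)$ by
$$s=u\cdot(1-Rz/X).$$
The point $u(\omega,\log p-Y)$ has the real coordinate
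$$z_p=\frac XR\Big(1-\frac{\log X}{\log p}\Big).$$
For bounded $z_p$ this gives $p=X+RYz_p+O(R)$. So the $z_p$ are the primes
near $X$, rescaled to have mean spacing about $1/R$.

For an effective divisor $\mathcal D$ put
$\ww(\mathcal D)=\sum_{\xi\in\mathcal D}(1+|z(\xi)|)^{-3/2}$. We have
$|z(\xi)|\asymp|\xi-u|P/R$, and $u$ moves along a line with speed
$\asymp1/Y$. Therefore
\begin{equation}\label{weight}
\EE\,\ww(\mathcal D)\ll\frac{RY}{P}\deg\mathcal D.
\end{equation}
This is $O(R)$ for $\mathcal D_f$ and for the divisor $\mathcal D_0$ of all
local poles in $\DD_r$. It is $o(1)$ for $\mathcal S$.

With probability $1-O(1/Y)$ we have
\begin{equation}\label{far}
\dist(u,\Xi)\ge2Y^{-5}\quad\text{for the sets $\Xi$ of all $j\in\mathcal J$.}
\end{equation}
In this case Lemma~\ref{lem:pf} shows, for $|s-u|\le Y^{-5}$, that
$y_j(s)$ equals the sum of $(s-\xi)^{-N}$ over its local poles within
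$2Y^{-5}$ of $u$, up to $O(P^{C'}Y^{5N})$. Here $C'$ does not depend on
$N$, and we fix any $N\ge C'+2$. Put
$$\tilde y_j(z)=(-uR/X)^Ny_j(s),\qquad
\lambda_{j,M}(z)=\sum_{p\in\mathcal P_j,\ |z_p|\le M}(z-z_p)^{-N}.$$
If \eqref{far} holds, $\ww(\mathcal D_0)\ll R$ and $\alpha_j=e^\omega$,
then for fixed $M$ and $k$ we get
\begin{equation}\label{local}
\tilde y_j^{(k)}(z)=\lambda_{j,M}^{(k)}(z)+O(R),\qquad|z|\le M/2,
\end{equation}
with a holomorphic error term.

\subsection{The sieve}\label{sec:sieve}
The following bound is essentially due to Gallagher \cite{Ga}. We average
the singular series as in \cite{Fo}.

\begin{lemma}\label{lem:sieve}
Fix a segment, integers $R,k\ge1$ and intervals $I_1,\dots,I_k$ of length
$\eta$. For large $Y$, the expected number of $k$-tuples of distinct
primes with $z_{p_i}\in I_i$ for all $i$ is at most $C_V(6kR\eta)^k$,
where $C_V$ depends only on the segment.
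\end{lemma}

\begin{proof}
We have $p_1\ll P$, and for given $p_1$ the probability that
$z_{p_1}\in I_1$ is $\ll\eta RY/P$. For $i\ge2$ the difference
$h_i=p_i-p_1$ lies in an interval of length $3\eta RY$ that does not
depend on $v$. Selberg's sieve \cite[Thm.~5.7]{HR} bounds the number of
$p_1\le x$ for which all $p_1+h_i$ are prime by
$(2^kk!+o(1))\mathfrak S\,x(\log x)^{-k}$, uniformly for $h_i\ll\log x$.
Here
$$\mathfrak S=\prod_\ell\Big(1-\frac{\nu_\ell}{\ell}\Big)
\Big(1-\frac1\ell\Big)^{-k},$$
and $\nu_\ell$ is the number of residues modulo the prime $\ell$ among
$0,h_2,\dots,h_k$.

It remains to see that $\mathfrak S$ is at most $1+o(1)$ on average. Put
$w=\frac12\log Y$. The factors with $\nu_\ell=k$ are at most $1$, and only
$o(w)$ primes $\ell>w$ have $\nu_\ell<k$. So the product over $\ell>w$ is
at most $1+o(1)$. The product over $\ell\le w$ is periodic in each $h_i$
with period $Y^{1/2+o(1)}$, and its mean is exactly $1$.
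\end{proof}

There are countably many segments. So we can let $R=R(Y)$ tend to infinity
so slowly that, on each segment and for large $Y$, the bound of
Lemma~\ref{lem:sieve} holds for all $k\le R^2$, for
$\eta\in\{R^{-1},R^{-R}\}$ and for all intervals
$[l\eta,(l+1)\eta)\subset[-R,R]$ with $l\in\Z$. We fix such a function
$R$.

The intervals with $\eta=1/R$ are called \emph{cells}. Let $n_I$ be the
number of $z_p$ in the cell $I$. The cases $k=1,2$ give
\begin{equation}\label{second}
\EE\,n_I^2\ll1,\qquad\text{hence}\qquad
\EE\big(\#\{p:|z_p|\le K\}\big)^2\ll_KR^2 .
\end{equation}
If $k\le R^2$ and $\mathcal B\subset[-R,R]^k$ is a union of grid boxes of
side $R^{-R}$, then
\begin{equation}\label{sieve}
\PP\big((z_{p_1},\dots,z_{p_k})\in\mathcal B
\text{ for some distinct primes }p_i\big)\ll(6kR)^k\operatorname{vol}(\mathcal B).
\end{equation}
By the Chebotarev density theorem, the expected number of
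$p\in\mathcal P_j$ with $|z_p|\le1$ is $\gg R$. Together with
\eqref{second} and the Cauchy--Schwarz inequality this gives some $c_0>0$
with
\begin{equation}\label{present}
\PP\big(\#\{p\in\mathcal P_j:|z_p|\le1\}\ge c_0R\big)\ge c_0.
\end{equation}

\subsection{Approximate differential equations are improbable}
Fix a segment and the following data: a non-empty set
$\mathcal C\subseteq\mathcal J$ with $\alpha_j=e^\omega$ for all
$j\in\mathcal C$, integers $d,K\ge1$, a number $0<c<1$, and a closed disc
$\Delta$ disjoint from $\R$. The sets $\mathcal P_j$, $j\in\mathcal C$,
are disjoint. We write $\|\cdot\|$ for the supremum norm on $\Delta$, and
$\lambda_M^\nu$ for the monomials of degree at most $d$ in the
$\lambda_{j,M}^{(k)}$ with $j\in\mathcal C$ and $k\le d$.

\begin{lemma}\label{lem:rigid}
There is $\epsilon>0$, depending only on these data, such that for all
fixed integers $M\ge K$ and $B\ge1$ the probability that both of the
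following statements hold tends to zero.
\begin{enumerate}
\item[(i)] At most $BR$ points $z_p$ with
$p\in\bigcup_{j\in\mathcal C}\mathcal P_j$ lie in $[-M,M]$. For each
$j\in\mathcal C$, at least $cR$ cells in $[-K,K]$ contain a point $z_p$
with $p\in\mathcal P_j$.
\item[(ii)] There are polynomials $a_\nu(z)$ of degree at most
$\epsilon R$, not all zero, with
$$\|a_\nu\|\le e^{\epsilon R},\qquad
\Big\|\sum_\nu a_\nu\lambda_M^\nu\Big\|\le e^{-cR},$$
such that every non-zero $a_\nu$ attached to a monomial of the highest
occurring degree satisfies $\|a_\nu\|\ge e^{-\epsilon R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shall choose a small $\theta\le c/(3d)$ and then
$\epsilon\le\theta/2$.

\emph{Step 1: reduction to independent points.}
Let $z_0$ and $\rho_0$ be the centre and radius of $\Delta$. Expand the
$a_\nu$ in powers of $(z-z_0)/\rho_0$ and round the coefficients to
$e^{-2cR}\Z[i]$. This leaves at most $\exp(C_1\epsilon R^2)$ systems
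$(a_\nu)$ for large $R$, where $C_1$ depends only on the data. We also
prescribe the number $k\le BR$ of points, and for each point its label
$j$ and its cell, in accordance with (i). This can be done in
$\exp(O(R\log R))$ ways.

We have $\|\lambda_M^\nu\|\le R^{O(1)}$. So rounding, and moving the
points by at most $R^{-R}$, preserves the inequality
\begin{equation}\label{small}
\Big\|\sum_\nu a_\nu\lambda_M^\nu\Big\|\le2e^{-cR}.
\end{equation}
Now replace the $z_p$ by independent points, uniformly distributed in the
prescribed cells. We show that \eqref{small} then has probability at most
$\exp(-\kappa R^2)$, with $\kappa>0$ independent of $\epsilon$, $M$ and
$B$. By \eqref{sieve} this proves the lemma for $\epsilon<\kappa/C_1$.

\emph{Step 2: differencing.}
Let $J$ be the highest degree of a monomial that occurs. If $J=0$, then
\eqref{small} is impossible. Otherwise let $j_1,\dots,j_J$ be the labels
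of the factors of an occurring monomial of degree $J$, and put
$m=\lfloor\theta R\rfloor$. By (i) we can select $J$ groups of points
$q_{i1},\dots,q_{im}$, the $i$-th group having label $j_i$, whose $Jm$
cells $I_{il}$ are distinct and pairwise non-adjacent. Freeze all other
points, and let $\pi$ be the conditional probability of \eqref{small}.

Let $q'_{il}$ be independent copies of the $q_{il}$. Taking for each group
either the original or the copy gives $2^J$ configurations. By $J$
applications of the Cauchy--Schwarz inequality, as in the box argument of
Erd\H os \cite{Er}, all of them satisfy \eqref{small} with probability at
least $\pi^{2^J}$. Their alternating sum is
$$H=\sum_{\mathbf k\in\{0,\dots,d\}^J}b_{\mathbf k}\,
D_1^{(k_1)}\cdots D_J^{(k_J)},\qquad
D_i=\sum_{l=1}^m\Big(\frac1{(z-q_{il})^N}-\frac1{(z-q'_{il})^N}\Big).$$
Here $b_{\mathbf k}$ is a positive integer multiple of the coefficient of
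$\prod_i\lambda^{(k_i)}_{j_i,M}$, so not all $b_{\mathbf k}$ vanish. The
frozen points have disappeared, and
\begin{equation}\label{box}
\pi^{2^J}\le\PP\big(\|H\|\le2^{J+1}e^{-cR}\big).
\end{equation}

\emph{Step 3: a lower bound for $H$.}
In this step implied constants depend only on the data and on $N$, not on
$\theta$ or $\epsilon$. Let $\MM(f)$ be the geometric mean of $|f|$ on
$\partial\Delta$. It is multiplicative, and
$\MM(z-\xi)=\max(\rho_0,|\xi-z_0|)\asymp1+|\xi|$. So for a non-zero
polynomial $S$ of degree $O(m)$ and $q\in[-K,K]$ we have
$\MM(S)\ge e^{-O(m)}\|S\|$ and
\begin{equation}\label{mahler}
e^{-O(m)}\MM(S)\prod_{S(\xi)=0}\min(1,|q-\xi|)\le|S(q)|\le e^{O(m)}\MM(S).
\end{equation}

Let $\mathbf k^*$ be lexicographically maximal with $b_{\mathbf k^*}\ne0$,
and put
$$H_i=\sum_{k_i,\dots,k_J}b_{(k_1^*,\dots,k_{i-1}^*,k_i,\dots,k_J)}
D_i^{(k_i)}\cdots D_J^{(k_J)}.$$
Then $H_1=H$, and $H_{J+1}=b_{\mathbf k^*}$ has
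$\MM(H_{J+1})\ge e^{-O(m)}$. By maximality, $H_i-H_{i+1}D_i^{(k_i^*)}$
involves only derivatives of $D_i$ of order less than $k_i^*$. Define
$$\Pi_i=\prod_l(z-q_{il})(z-q'_{il}),\qquad
S_0=H_{i+1}\prod_{i'>i}\Pi_{i'}^{N+d},\qquad
S_1=H_i\,\Pi_i^{N+k_i^*}\prod_{i'>i}\Pi_{i'}^{N+d}.$$
These are polynomials of degree $O(m)$, and $\MM(\Pi_i)=e^{O(m)}$.
Comparing leading Laurent coefficients at $q=q_{il}$ shows that
$|S_1(q)|\ge|S_0(q)|\,|\Pi_i'(q)|^{N+k_i^*}$. Suppose that
$H_{i+1}\ne0$. Then \eqref{mahler} gives, for every $l$,
\begin{equation}\label{rec}
\MM(H_i)\ge e^{-O(m)}\MM(H_{i+1})\,|\Pi_i'(q_{il})|^{N+k_i^*}
\prod_{S_0(\xi)=0}\min(1,|q_{il}-\xi|).
\end{equation}

Put $L=m\log(1/\theta)$. Call $\xi\in\C$ \emph{near} the cell $I_{il}$ if
its distance from that cell is less than $1/(2R)$, and \emph{far}
otherwise. Each $\xi$ is near at most one of these cells, and
\begin{equation}\label{farsum}
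\sum_{l:\ \xi\text{ far from }I_{il}}\log^+\frac1{\dist(\xi,I_{il})}
\le\sum_{l\le m}\log^+\frac{O(R)}{l}\ll L.
\end{equation}
In particular $|\Pi_i'(q_{il})|\ge e^{-O(L)}|q_{il}-q'_{il}|$.

Now condition on the groups $i'>i$, which determine $S_0$. Summing
\eqref{farsum} over the $O(m)$ zeros of $S_0$, we find at least $m/2$
indices $l$ with the following two properties: only $O(1)$ zeros are near
$I_{il}$, and the far zeros contribute at least $e^{-O(L)}$ to the product
in \eqref{rec}. For such an $l$, the probability that $q_{il}$ lies within
$e^{-m}/R$ of $q'_{il}$ or of a near zero is $O(e^{-m})$. These events are
independent for different $l$. So, outside an event of probability
$e^{-m^2/3}$, one of them fails, and then \eqref{rec} yields
$\MM(H_i)\ge e^{-O(L)}\MM(H_{i+1})$.

Taking $i=J,\dots,1$ in turn, we conclude that
$$\|H\|\ge\MM(H)\ge\exp\big(-C_2\theta\log(1/\theta)R\big)$$
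outside an event of probability $Je^{-m^2/3}$. Choose $\theta$ with
$C_2\theta\log(1/\theta)<c/2$. Then \eqref{box} gives
$\pi\le\exp(-2^{-d-2}\theta^2R^2)$ for large $R$, as required.
\end{proof}

\subsection{Zeros and poles -- the local inequality}\label{sec:local}
We now consider sequences of functions of $z$, indexed by $Y$. Call such a
sequence $A$ \emph{flat} if it is eventually holomorphic on every fixed
disc and $R^{-1}\log|A|\to0$ in $L^1_{\rm loc}(\C)$. Products of flat
sequences are flat. By the sub-mean value inequality, the supremum of a
flat $|A|$ on any fixed disc is $e^{o(R)}$.

\begin{lemma}\label{lem:flat}
Let $0\ne f\in\mathcal R$, and let $v=v_Y$ be points of a segment for
which $\ww(\mathcal D_f)\ll R$. Then there are polynomials $l=l_Y$ of
degree at most one such that $R^{-1}\log|f|-\Re l$ is relatively compact
in $L^1_{\rm loc}(\C)$. If $f$ has $o(R)$ zeros and poles in every fixed
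disc of the $z$-plane, then $f=e^{Rl}A_1/A_2$ with flat $A_1,A_2$.
\end{lemma}

\begin{proof}
Differentiate the Poisson--Jensen formula for $\DD_r$ twice. By
\eqref{nev}, at distance $\gg Y^{-2}$ from the boundary we have
$$(\log f)''(s)=-\sum_{\xi\in\DD_r}\frac{\ord_\xi f}{(s-\xi)^2}+O(PY^3).$$
In the coordinate $z$ the error is multiplied by $O(R^2/P^2)$. Hence
$f=e^{Rl+o(1)}A_1/A_2$ on every fixed disc. Here $A_1$ and $A_2$ are the
products, over the coordinates $\zeta$ of the zeros and of the poles in
$\DD_r$ respectively, of the factors
$$E_\zeta(z)=\begin{cases}z-\zeta,&|\zeta|\le1,\\
(1-z/\zeta)e^{z/\zeta},&|\zeta|>1.\end{cases}$$
In $L^1$ of any fixed disc, the functions $(1+|\zeta|)^{3/2}\log|E_\zeta|$
form a relatively compact set and tend to zero as $\zeta\to\infty$. Both
claims follow, the second after absorbing $e^{o(1)}$ into $A_1$.
\end{proof}

Fix a smooth radial function $\Phi$ on $\C$ that is non-increasing in
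$|z|$, equals $1$ for $|z|\le1$ and vanishes for $|z|\ge2$. For $K\in\N$
and $0\ne f\in\mathcal R$ put
$$\mathcal N_K(f)=\frac1R\sum_\xi\ord_\xi(f)\,\Phi(z(\xi)/K).$$
We call $f$ \emph{balanced} if $\EE|\mathcal N_K(f)|\to0$ for every $K$
and every segment. We prove the following strengthening of
Proposition~\ref{prop:main}.

\begin{prop}\label{prop:bal}
Let $\mathcal I\subseteq\mathcal J$. Every non-zero polynomial over
$\mathcal K$ in the $y_j^{(k)}$ with $j\in\mathcal I$ and $k\ge0$ defines
a non-zero balanced function $f$.
\end{prop}

We argue by induction on $|\mathcal I|$. The case $\mathcal I=\emptyset$
follows from \eqref{weight}. Let $\mathcal I\ne\emptyset$, and let $d\ge1$
bound the degree of the polynomial and the orders $k$ in it. In this
subsection we show that $f\ne0$ and that
\begin{equation}\label{neg}
\EE\max(0,-\mathcal N_K(f))\longrightarrow0
\end{equation}
for every $K$ and every segment.

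For each non-empty $\mathcal C\subseteq\mathcal I$ write
$f=\sum_\nu f_{\mathcal C,\nu}\,y^\nu$. Here the $y^\nu$ are distinct
monomials in the variables with $j\in\mathcal C$, and the
$f_{\mathcal C,\nu}$ are non-zero polynomials in the remaining ones. By
induction the finitely many $f_{\mathcal C,\nu}$ are non-zero and
balanced.

\medskip\noindent\emph{Choice of points.}
Suppose that we are given a segment and, for infinitely many $Y$, subsets
$V_Y\subseteq V$ whose probability is bounded below. Along a subsequence
we can choose $v_Y\in V_Y$ with the following properties.
\begin{enumerate}
\item[(a)] Condition \eqref{far} holds and $\ww(\mathcal S)\to0$. Moreover
$\ww(\mathcal D_0)\ll R$ and $\ww(\mathcal D_{f_{\mathcal C,\nu}})\ll R$,
and also $\ww(\mathcal D_f)\ll R$ if $f\ne0$.
\item[(b)] For every $K$ we have $\sum_{I\subset[-K,K]}n_I^2\ll_KR$ and
$\mathcal N_K(f_{\mathcal C,\nu})\to0$.
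\item[(c)] For all $\mathcal C,K,M,B$, all rational $c$ and all $\Delta$
with rational centre and radius, the event in Lemma~\ref{lem:rigid} fails
for large $Y$.
\end{enumerate}
Indeed, there are countably many conditions. By \eqref{weight},
\eqref{second} and Markov's inequality, we can choose the implied
constants so that the boundedness conditions fail with arbitrarily small
total probability. The others concern events whose probability tends to
zero, and a diagonal argument takes care of them.

Passing to a further subsequence, we may assume that
$R^{-1}\#\{p\in\mathcal P_j:|z_p|\le K\}$ converges for all $j$ and $K$.
Let $\mathcal C$ now be the set of $j\in\mathcal I$ with
$\alpha_j=e^\omega$ for which one of these limits is positive. The other
$y_j$ with $j\in\mathcal I$ have $o(R)$ poles in every fixed disc. If
$\mathcal C=\emptyset$ and $f\ne0$, it follows that
$\liminf\mathcal N_K(f)\ge0$.

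\medskip\noindent\emph{The case $\mathcal C\ne\emptyset$.}
By (b) and the Cauchy--Schwarz inequality, statement (i) of
Lemma~\ref{lem:rigid} holds for all large $K$, all small $c$, every
$M\ge K$ and a suitable $B=B(M)$. Each $f_{\mathcal C,\nu}$ has $o(R)$
poles in every fixed disc, and hence by (b) also $o(R)$ zeros.
Lemma~\ref{lem:flat} gives
$$Af=\sum_\nu e^{Rl_\nu}A_\nu\,\tilde y^\nu$$
with flat $A$ and $A_\nu$, and polynomials $l_\nu$ of degree at most one.

Along a subsequence, each $\Re(l_\nu-l_\mu)$ either tends to zero or has
the form $\tau_Y(\ell+o(1))$, where $\tau_Y\gg1$ and $\ell$ is a non-zero
real affine function. The first alternative is an equivalence relation,
and within a class $e^{R(l_\nu-l_\mu)}$ is flat. After modifying the
$A_\nu$ we can therefore write
$$Af=\sum_ie^{Rl_i}f_i,\qquad
f_i=\sum_{\nu\text{ in the $i$-th class}}A_\nu\,\tilde y^\nu.$$
Away from finitely many lines, one of the $\Re l_i$ eventually exceeds all
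the others by $\gg1$. We claim that
\begin{equation}\label{claim}
R^{-1}\log|f_i|\longrightarrow0\quad\text{in }L^1_{\rm loc}(\C\setminus\R).
\end{equation}

By \eqref{local}, on compact subsets of $\C\setminus\R$ these functions
are subharmonic and bounded above by $o(1)$. On a half-plane, such a
sequence either tends to $-\infty$ locally uniformly, or has a subsequence
converging in $L^1_{\rm loc}$ to a subharmonic function. In the second
case, the limit superior of the suprema on a compact set is at most the
supremum of the limit function \cite[Thm.~4.1.9]{Ho}. So if \eqref{claim}
fails, there are a rational disc $\Delta$ and a small rational $c>0$ with
$\|f_i\|\le e^{-2cR}$ along a subsequence.

Take $K$ large enough that $\Delta\subset\{|z|\le K\}$, and take
$\epsilon$ from Lemma~\ref{lem:rigid}. For any $M$, inserting
\eqref{local} gives $f_i=\sum a_\nu\lambda_M^\nu$, where the $a_\nu$ are
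holomorphic and bounded by $e^{o(R)}$ on $|z|\le M/2$. The coefficients of
the monomials of highest degree are unchanged, so each of them is zero or
flat. Replace every $a_\nu$ by its Taylor polynomial of degree
$\lfloor\epsilon R\rfloor$ at the origin. On $\Delta$ the error is at most
$e^{o(R)}(2K/M)^{\epsilon R}$, which is less than $e^{-2R}$ if $M$ is
large. Thus statement (ii) holds as well. This contradicts (c) and proves
\eqref{claim}.

It follows that
\begin{equation}\label{convex}
R^{-1}\log|f|-\max_i\Re l_i\longrightarrow0\quad\text{locally in measure.}
\end{equation}
In particular $f\ne0$. By (a) and Lemma~\ref{lem:flat}, a subsequence of
$R^{-1}\log|f|-\Re l$ converges in $L^1_{\rm loc}$ to some $w$. By
\eqref{convex}, along a further subsequence the convex functions
$\max_i\Re(l_i-l)$ converge to $w$ almost everywhere. So $w$ agrees almost
everywhere with a convex function, and its distributional Laplacian is
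non-negative. Therefore
$$\mathcal N_K(f)\longrightarrow
\frac1{2\pi}\int_\C w(z)\,\nabla^2\big(\Phi(z/K)\big)\,d^2z\ \ge\ 0.$$

\medskip\noindent\emph{Conclusion.}
Choose $j\in\mathcal I$ and a segment with $e^\omega=\alpha_j$, and take
for $V_Y$ the event in \eqref{present}. Then $\mathcal C\ne\emptyset$, so
$f\ne0$.

Next take any segment and any $\eta>0$. The discussion of both cases shows
that the sets $V_Y=\{\mathcal N_K(f)<-\eta\}$ cannot have probability
bounded below along a subsequence. So $\max(0,-\mathcal N_K(f))\to0$ in
probability. This quantity is
$\ll R^{-1}\#\{p:|z_p|\le2K\}+\ww(\mathcal S)$, which is uniformly
integrable by \eqref{second} and \eqref{weight}. This proves \eqref{neg}.

\subsection{Zeros and poles -- the global inequality}
By \eqref{neg}, almost every pole of $f$ is compensated by a zero close to
it. We now show that Jensen's formula leaves room for almost no other
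zeros.

Fix $K$ and a small $\eta>0$, and put $v_0=2\log(1/\eta)$. Only finitely
many $\omega$ have $g_\infty(\omega,v)>0$ for some $v\ge-v_0$. Put
$W(\omega,v)=\max(0,g_\infty(\omega,v)-\eta)$ for these $\omega$, and
$W=0$ for the others. Then $W$ is supported on finitely many segments.

Let $\Psi(\tau)=\int_\R\Phi((x+i\tau)/K)\,dx$, so that
$0\le\Psi(\tau)\le\Psi(0)$. Define
$$\tilde g(\xi)=\frac1{RY^3\Psi(0)}\sum_\omega\int W(\omega,v)\,X\,
\Phi(z(\xi)/K)\,dv,$$
where $X$ and $z(\xi)$ depend on $(\omega,v)$. If $\tilde g(\xi)\ne0$,
then only one $\omega$ contributes, and $v$ is confined to an interval of
length $O(RY/P)$. On that interval
$dz(\xi)/dv=-(1+o(1))X/(RY)$. So for any contributing $(\omega,v)$ we have,
uniformly,
$$Y^2\tilde g(\xi)=W(\omega,v)\frac{\Psi(\Im z(\xi))}{\Psi(0)}+o(1).$$
By \eqref{glimit} it follows that $0\le\tilde g\le g+o(Y^{-2})$
everywhere, and $\tilde g$ is supported in $\DD_r$. Local poles have real
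coordinates, so at those with $v\ge-v_0$ we even have
$|g-\tilde g|\le(\eta+o(1))Y^{-2}$.

We now use \eqref{tail} for the remaining local poles, the degree bound
for $\mathcal S$, and \eqref{nev}. For large $Y$ this gives
$$\sum_\xi\ord_\xi(f)\,\tilde g(\xi)\le
\sum_\xi\ord_\xi(f)\,g(\xi)+O(\eta P/Y^3),$$
with an implied constant independent of $\eta$. By Jensen's formula the
sum on the right is at most $m(r,f)+O(1)=o(P/Y^3)$. The left-hand side
equals
$$\frac{P}{Y^3\Psi(0)}\sum_\omega\int W(\omega,v)\,e^v\,\mathcal N_K(f)\,dv.$$
In view of \eqref{neg} we obtain
$$\limsup_{Y\to\infty}\sum_\omega\int W(\omega,v)\,e^v\,
|\mathcal N_K(f)|\,dv\ll\eta.$$
On any given segment, $W$ is bounded below by a positive constant as
$\eta\to0$. Hence $f$ is balanced. This completes the proof of
Proposition~\ref{prop:bal}, and with it the proof of
Theorem~\ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

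We first recall the well-known argument that no non-empty subsum of
$\sum A_iF_i$ vanishes; cf.\ \cite{KMP}. Let $f_i$ be the multiplicative
coefficient function of $F_i$, and let $Q$ be the product of all primes
that occur in the $A_i$. Each $A_iF_i$ is the product of
$\sum_{(n,Q)=1}f_i(n)n^{-s}$ and a non-zero Dirichlet series supported on
integers composed of primes dividing $Q$. So a vanishing subsum gives a
non-trivial relation $\sum c_if_i(n)=0$ for all $n$ coprime to $Q$.

Take a shortest relation of this kind, with $Q$ arbitrary. It has at least
two terms, say $c_1c_2\ne0$. Choose $p\nmid Q$ and $a\ge1$ with
$f_1(p^a)\ne f_2(p^a)$. Then
$\sum_ic_i(f_i(p^a)-f_1(p^a))f_i(n)=0$ for all $n$ coprime to $pQ$. This
is a shorter non-trivial relation, a contradiction.

The group of Frobenian Euler products modulo the unitary ones is
torsion-free. Let $G_1,\dots,G_r$ represent a basis of the subgroup
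generated by the classes of the $F_i$. Collecting terms, we get
$$D=\sum_{\mathbf a\in\Z^r}B_{\mathbf a}\,G_1^{a_1}\cdots G_r^{a_r}$$
with $B_{\mathbf a}$ meromorphic on $\C$. We have just seen that
$B_{\mathbf a}\ne0$ whenever $\mathbf a$ is the class of some $F_i$.

If some $F_i$ is not unitary, then $D$ is a non-constant Laurent
polynomial in the $G_i$. Say that it involves $G_1$. Then $G_1$ is
algebraic over $\mathcal M(U)(D,G_2,\dots,G_r)$. By Theorem~\ref{thm1} the
$G_i$ generate a differential field of differential transcendence degree
$r$ over $\mathcal M(U)$. Hence $D$ is differentially transcendental over
$\mathcal M(U)$. In particular $D\notin\mathcal M(U)$ for every $U$, so
the imaginary axis is a natural boundary. The assertions about
continuation were proved in Section~\ref{sec:prelim}. \qed

\section{Abelian extensions -- proof of Theorem \ref{thm3}}

We recall the decomposition into Euler products from \cite{Wr,Wo,FLN,Al1}.
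Choose a finite set of rational primes that contains the divisors of
$|G|$, the primes ramified in $k$, and the primes below the finite places
where conditions are imposed. Let $S$ consist of the places of $k$ above
these primes and the Archimedean places. We take the set large enough that
the ring $\OO_S$ of $S$-integers has class number one.

Let $H\le G$. By class field theory, the continuous homomorphisms
$\Gal(\bar k/k)\to H$ correspond to the continuous homomorphisms
$$\varphi=(\varphi_v):\prod_{v\in S}k_v^\times\times
\prod_{v\notin S}\OO_v^\times\longrightarrow H$$
that are trivial on $\OO_S^\times$. We extend $\inv$ to non-surjective
$\varphi$; for the discriminant we use the product of the conductors of
the $\chi\circ\varphi$ with $\chi\in\widehat G$. Then $\inv$ is a product
of local factors. Let $v\notin S$ have norm $q_v$. Then $\varphi_v$ has
cyclic image, of order $d$ say, and the local factor is $q_v^{w(d)}$. Here
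$w(d)=|G|(1-1/d)$ for the discriminant. In the other two cases $w(1)=0$
and $w(d)=1$ for $d>1$.

Let $X_H$ be the character group of the finite group
$\Hom(\OO_S^\times,H)$. For $x\in X_H$ let $x(\varphi_v)$ be its value on
the restriction of $\varphi_v$. M\"obius inversion over the subgroups of
$G$ and orthogonality of characters give
$$D_{k,G}=\sum_{H\le G}\frac{\mu(H,G)}{|X_H|}\sum_{x\in X_H}A_{H,x}F_{H,x},
\qquad
F_{H,x}(s)=\prod_{v\notin S}\ \sum_{\varphi_v:\OO_v^\times\to H}
\frac{x(\varphi_v)}{q_v^{w(|\operatorname{im}\varphi_v|)s}}.$$
The Dirichlet polynomial $A_{H,x}$ is the corresponding sum over the
permitted tuples $(\varphi_v)_{v\in S}$ with values in $H$.

We check that $F_{H,x}$ is Frobenian. Let $C\le H$ be cyclic of order $d$,
and identify it with the $d$-th roots of unity. On $\Hom(\OO_S^\times,C)$
the character $x$ is evaluation at some $a\in\OO_S^\times$. So the sum of
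$x(\varphi_v)$ over all $\varphi_v$ with values in $C$ is the number of
roots of $Z^d-a$ in the residue field. This is a permutation character of
$\Frob_v$. By M\"obius inversion over $C$, the coefficients of the Euler
factors are virtual characters of $\Gal(E/k)$, where $E$ is the Galois
closure over $\Q$ of the field generated by all $|G|$-th roots of all
$S$-units over $k$.

Applying \eqref{witt} to $\Gal(E/k)$ and inducing the $\phi_n$ to
$\Gal(E/\Q)$, we see that $F_{H,x}$ is a Frobenian Euler product. Its
factor at every rational prime $p$ not below $S$ is determined by
$\Frob_p$. So two of the $F_{H,x}$ either coincide or differ at infinitely
many primes.

Let $F=F_{G,1}$. At a prime that splits completely in $E$, its Euler
factor is the $[k:\Q]$-th power of
$$\sum_{g\in G}T^{w(\ord g)}.$$
This polynomial has constant term $1$. Its leading coefficient is the
number of elements of maximal order, or $|G|-1$, and this is at least $2$
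when $|G|\ge3$. So it has a root in $|T|<1$, and $F$ is not unitary.

It remains to show that $F$ survives when equal terms are collected.
Evaluate the Euler factors at $T=1$, including those at primes
$p\equiv1\pmod{|G|}$. We find that $F_{H,x}=F$ if and only if $H=G$ and
$x(\varphi_v)=1$ for all $v\notin S$ and all $\varphi_v$. These $x$ form a
subgroup $X_0$ of $X_G$. By orthogonality, $\sum_{x\in X_0}A_{G,x}$ is
$|X_0|$ times the Dirichlet polynomial counting the permitted tuples with
$$\prod_{v\in S}x(\varphi_v)=1\quad\text{for all }x\in X_0.$$
Any $\varphi$ counted by $D_{k,G}$ provides such a tuple, so this
polynomial is non-zero. Theorem~\ref{thm2} now applies. \qed

\begin{rem}
If $|G|=2$, then all factors at $v\notin S$ are $1$ or $1\pm q_v^{-s}$. So
all $F_{H,x}$ are unitary, and $D_{k,G}$ is meromorphic on $\C$.
\end{rem}

\section{Ideal classes -- proof of Theorem \ref{thm4}}

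Let $\mathrm{Cl}$ be the product of the class groups of the $K_i$, and let
$\mathcal A\in\mathrm{Cl}$ be the given tuple of classes. Our series equals
$$\frac1{|\mathrm{Cl}|}\sum_{\chi\in\widehat{\mathrm{Cl}}}
\bar\chi(\mathcal A)F_\chi(s),\qquad
F_\chi(s)=\sum_{\mathrm N\mathfrak a_1=\dots=\mathrm N\mathfrak a_r}
\frac{\chi(\mathfrak a_1,\dots,\mathfrak a_r)}{(\mathrm N\mathfrak a_1)^s}.$$
The Euler factors of $F_\chi$ are Hadamard products of Euler factors of
Artin $L$-functions. They are therefore rational, and at unramified primes
their coefficients are characters of tensor products of symmetric powers.
So the $F_\chi$ are Frobenian Euler products.

By the triangle inequality, $F_\chi$ agrees with $F_1$ at almost all
primes if and only if, for almost all $p$, the character $\chi$ is trivial
on all tuples of ideals whose common norm is a power of $p$. These $\chi$
form a group $X_0$. By orthogonality, the coefficients of
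$\sum_{\chi\in X_0}\bar\chi(\mathcal A)F_\chi$ are at least as large as
those of our series, so this subsum is non-zero. By Theorem~\ref{thm2} and
Remark~\ref{rem1}(1), it suffices to show that $F_1$ is not unitary.

This is the computation familiar from \cite{Ku,Mo}. Put $e_i=d_i-1$ and
$m=e_1+\dots+e_r$. At a prime that splits completely in all $K_i$, the
Euler factor of $F_1$ is
$$\sum_{n\ge0}\prod_{i=1}^r\binom{n+e_i}{e_i}T^n=\frac{h(T)}{(1-T)^{m+1}},
\qquad h(T)=1+(d_1\cdots d_r-m-1)T+\cdots.$$
The coefficient on the left is a polynomial in $n$ of degree $m$ that
vanishes at $-1,\dots,-e_1$. So $h$ is a polynomial of degree at most
$m-e_1$. If $h$ had no root in $|T|<1$, its linear coefficient would be at
most $m-e_1$. But
$$d_1\cdots d_r-m-1=\prod_i(1+e_i)-1-\sum_ie_i\ \ge\ e_1(m-e_1),$$
with strict inequality for $r\ge3$. This forces $r=2$ and $e_1=1$, which
is the excluded case. \qed

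\end{document}
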